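\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\proj}{proj}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
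\newcommand{\ee}{\mathbf{e}}
\newcommand{\St}{\mathrm{St}}

\title{On a theorem of Borel and Casselman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a totally disconnected locally compact group acting properly and Weyl-transitively on a locally finite building of arbitrary type, and let $B$ be the stabiliser of a chamber.
We prove that the smooth complex representations of $G$ generated by their $B$-fixed vectors form a direct factor of the category of smooth representations, and that this factor is equivalent to the category of modules over the Iwahori--Hecke algebra.
Admissible representations correspond to finite-dimensional modules, with a bound on multiplicities of Harish-Chandra type.
This extends to all Coxeter types a theorem of Borel, Casselman and Bernstein on $p$-adic groups.
The proof uses neither root groups nor Jacquet modules.
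We attach an idempotent of the Bernstein centre to any geodesic system of projectors of a unimodular group acting on a CAT(0) space, by means of a Bessel inequality for the Plancherel trace.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Context}

Let $\Delta$ be a locally finite building of type $(W,S)$, with $S$ finite, and let $G$ be a totally disconnected locally compact group acting continuously and properly on $\Delta$ by type-preserving automorphisms.
We assume that the action is \emph{Weyl-transitive}: $G$ is transitive on the pairs of chambers at each given Weyl distance.
Examples are the simply connected semisimple groups over non-archimedean local fields, the complete Kac--Moody groups over finite fields and the automorphism groups of semi-regular right-angled buildings.
The stabiliser $B$ of a chamber is compact and open, and the convolution algebra $H=C_c(B\backslash G/B)$ is an Iwahori--Hecke algebra of type $(W,S)$.

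For a $p$-adic group, $B$ is an Iwahori subgroup.
Borel \cite{Bor} and Casselman \cite{Cas} proved that $V\mapsto V^B$ is an equivalence between admissible representations generated by $V^B$ and finite-dimensional $H$-modules.
Bernstein \cite{Ber} removed the admissibility hypothesis and showed that the resulting category is a direct factor of the category of smooth representations.
These proofs rest on Jacquet modules, which have no comparable theory when $W$ is not affine.
Hristova and Rumynin \cite[Introduction]{HR} name the lack of Bernstein's theorem on stability under subquotients as one of the obstacles in the representation theory of Kac--Moody groups.

The unitary side of the correspondence has recently been settled in all types.
Caprace, Lou\'e and Thom \cite{CLT} prove that if $M$ is a unitary $H$-module, then the natural form on the Hecke-induced representation $C_c(G/B)\otimes_H M$ is positive semi-definite.
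This gives a bijection between irreducible unitary $H$-modules and irreducible unitary representations with a non-zero $B$-fixed vector.
It does not say whether the induced representation of a simple module is irreducible, whether induction is exact, or whether finite-dimensional modules give admissible representations.
To our knowledge these questions were open in general type, even for the special representation, which is induced from a character of $H$.
Admissibility is known for square-integrable irreducible representations, because they have a formal degree.
For groups that are $2$-transitive on the boundary of a tree, it is known for all irreducible unitary representations, by Houdayer and Morando \cite{HM}.

\subsection*{Main results}

We write $\Rep_B(G)$ for the category of smooth complex representations $V$ of $G$ that are generated by $V^B$.
Our first result extends the theorem of Borel, Casselman and Bernstein to all types (Theorem~\ref{theo:block}).
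We assume neither root groups nor strong transitivity.

\begin{theo} \label{theo:1}
\begin{enumerate}
\item Every smooth representation $V$ of $G$ is the direct sum of the subrepresentation generated by $V^B$ and of a subrepresentation without non-zero $B$-fixed vectors.
Thus $\Rep_B(G)$ is a direct factor of the category of smooth representations.
\item The functors $V\mapsto V^B$ and $M\mapsto C_c(G/B)\otimes_H M$ are quasi-inverse equivalences between $\Rep_B(G)$ and the category of $H$-modules.
\end{enumerate}
\end{theo}

The second result describes the restriction to open subgroups of $B$ (Theorem~\ref{theo:mult}).
For a spherical subset $J\subset S$, let $H_J\subset H$ be the corresponding finite-dimensional subalgebra.
Let $C$ be the largest number of chambers in a spherical residue of $\Delta$.

\begin{theo} \label{theo:2}
Let $K\subset B$ be an open subgroup and $\sigma$ an irreducible smooth representation of $K$.
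There are an integer $n\leq C\,[B:K]\dim\sigma$, spherical subsets $J_1,\dots,J_n$ of $S$, idempotents $\varepsilon_j\in H_{J_j}$ and an isomorphism
\[
\Hom_K(\sigma,V)\cong\bigoplus_{j=1}^n\varepsilon_jV^B
\]
that is functorial in $V\in\Rep_B(G)$.
In particular
\[
\dim V^K\leq C\,[B:K]\,\dim V^B ,
\]
and $V$ is admissible if and only if $V^B$ is finite-dimensional.
\end{theo}

The two theorems classify the irreducible admissible representations with a $B$-fixed vector (Corollary~\ref{coro:irr}).

\begin{coro}
The functor $V\mapsto V^B$ induces a bijection between the classes of irreducible admissible representations of $G$ with $V^B\neq0$ and the classes of finite-dimensional simple $H$-modules.
\end{coro}

They also have consequences for unitary representations (Corollaries~\ref{coro:unit} and~\ref{coro:St}).

\begin{coro}
The irreducible unitary representations of $G$ with a non-zero $B$-fixed vector form an open and closed subset of the unitary dual.
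Such a representation is admissible as soon as its space of $B$-fixed vectors is finite-dimensional.
If $\Delta$ is thick and $W$ is infinite, the special representation is an infinite-dimensional admissible irreducible unitary representation of $G$.
\end{coro}

All of this follows from a general statement that does not involve buildings (Theorem~\ref{theo:proj}).

\begin{theo} \label{theo:3}
Let $G$ be any unimodular totally disconnected locally compact group acting isometrically on a proper CAT(0) space $Z$, with compact open stabilisers of bounded volume.
Let $(e_x)_{x\in Z}$ be a geodesic system of projectors (Definition~\ref{defi:geod}).
Then for every smooth representation $V$ of $G$,
\[
V=\Big(\sum_{x\in Z}e_xV\Big)\oplus\Big(\bigcap_{x\in Z}\ker e_x\Big).
\]
\end{theo}

\subsection*{Methods}

We fix a point $o\in Z$ and filter $\sum_x e_xV$ by the distance from $x$ to $o$.
The strict convexity of balls splits this filtration by pairwise orthogonal projectors $u_x$, each supported on the stabiliser of $x$ (\S\ref{ssec:fil}).
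Ordering the residues of a building by CAT(0) distance is the idea behind the positivity theorem of \cite{CLT}, and our Lemma~\ref{lemm:geod} is a form of a result in \cite[\S2]{CLT}.
The geodesic condition is modelled on the systems of idempotents of Meyer and Solleveld \cite{MS}, which were considered on Davis buildings in \cite{HR}.

The main point is that a smooth vector is killed by all but finitely many $u_x$.
For $p$-adic groups, a stabilisation property of this kind is proved by Bezrukavnikov, Kazhdan and Varshavsky \cite{BKV} from the structure of Moy--Prasad subgroups.
We obtain it by counting (\S\ref{ssec:graded}).
Let $e_K$ be the averaging projector of a compact open subgroup $K$ fixing $o$.
Its Plancherel trace is finite.
Each $K$-orbit of points $x$ with $u_xe_K\neq0$ uses up a part of this trace, and that part is bounded below because it is computed in a compact group of bounded volume.
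So there are only finitely many such orbits.
The Plancherel trace is also a tool in \cite{HM}.

Section~\ref{sec:proj} proves Theorem~\ref{theo:3}.
In Section~\ref{sec:build} we show that Weyl-transitivity provides a geodesic system on the Davis realisation of $\Delta$, and we deduce the other statements.

\subsection*{Notation and conventions}

Representations have complex coefficients.
Let $G$ be a unimodular totally disconnected locally compact group with Haar measure $\mu$.
We write $\HH$ for the convolution algebra of locally constant compactly supported functions on $G$, with the involution $f^*(g)=\overline{f(g^{-1})}$.
It acts on every smooth representation.
For $g\in G$ we put ${}^g\!f(h)=f(g^{-1}hg)$.

If $K$ is a compact open subgroup, $\HH(K)\subset\HH$ is the subalgebra of functions supported on $K$, and $\Irr(K)$ is the set of classes of irreducible smooth representations of $K$.
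For $\sigma\in\Irr(K)$ with character $\chi_\sigma$, the projector onto the $\sigma$-isotypic part is the element $e_\sigma\in\HH(K)$ given on $K$ by
\[
e_\sigma(g)=\frac{\dim\sigma}{\mu(K)}\,\chi_\sigma(g^{-1}).
\]
We write $e_K$ when $\sigma$ is trivial.

For buildings we follow \cite{AB}, and for their Davis realisation \cite[Chapter~18]{Dav}.

\numberwithin{theo}{subsection}

\section{Construction of a central idempotent} \label{sec:proj}

In this section $G$ is any unimodular totally disconnected locally compact group.

\subsection{Projectors and the Plancherel trace}

A \emph{projector} is an element $e\in\HH$ with $e=e^*=e^2$.
For projectors $e$ and $f$ we write $e\leq f$ if $fe=e$, or equivalently $ef=e$.

Let $L$ be a compact open subgroup.
The algebra $\HH(L)$ is an increasing union of finite-dimensional $C^*$-algebras.
Hence finitely many projectors $e_1,\dots,e_n\in\HH(L)$ have a least upper bound $e\in\HH(L)$, and
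\begin{equation} \label{sup}
e\in\sum_ie_i\,\HH(L),\qquad e\in\sum_i\HH(L)\,e_i .
\end{equation}
In particular $eV=\sum_ie_iV$ for every smooth representation $V$.
Moreover $e\leq f$ for every projector $f\in\HH$ that dominates all the $e_i$.

The \emph{Plancherel trace} is the linear form $\tau(f)=f(1)$ on $\HH$.
Since $G$ is unimodular,
\[
\tau(ff')=\int_Gf(g^{-1})f'(g)\,d\mu(g)=\tau(f'f),\qquad \tau(f^*f)=\lVert f\rVert_2^2 .
\]
It is invariant under conjugation.

\begin{lemm} \label{lemm:bessel}
Let $e$ and $u$ be projectors.
Then $0\leq\tau(eu)\leq\tau(e)$, and $\tau(eu)=0$ only if $ue=0$.
\end{lemm}

\begin{proof}
We have $\tau(eu)=\tau(eue)=\lVert ue\rVert_2^2$ and $\tau(e)-\tau(eu)=\lVert e-ue\rVert_2^2$.
\end{proof}

\begin{lemm} \label{lemm:trace}
Let $K$ and $L$ be compact open subgroups and $K_0=K\cap L$.
Let $u\in\HH(L)$ be a projector that is invariant under conjugation by $K_0$, and put $\tilde u=\sum_{k\in K/K_0}{}^ku$.
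For $\rho\in\Irr(L)$, the image $u\rho$ of $u$ in the space of $\rho$ is a representation of $K_0$, and for every $\sigma\in\Irr(K)$ we have
\[
\tau(e_\sigma\tilde u)=\frac{\dim\sigma}{\mu(L)}\sum_{\rho\in\Irr(L)}\dim\rho\cdot\dim\Hom_{K_0}(\sigma,u\rho).
\]
\end{lemm}

\begin{proof}
The operator $\rho(u)$ commutes with $\rho(K_0)$, so its image is $K_0$-stable.
It is zero for all but finitely many $\rho$.

The function $e_\sigma$ is invariant under conjugation by $K$, so the $[K:K_0]$ terms of $\tilde u$ contribute equally.
As $e_\sigma$ is supported on $K$ and $u$ on $L$, we get
\[
\tau(e_\sigma\tilde u)=[K:K_0]\,\tau(e_\sigma u)=\frac{\dim\sigma}{\mu(K_0)}\int_{K_0}\chi_\sigma(g)\,u(g)\,d\mu(g).
\]
For $g\in K_0$, Fourier inversion on $L$ gives
\[
u(g)=\frac1{\mu(L)}\sum_\rho\dim\rho\cdot\tr\big(\rho(g^{-1})\rho(u)\big)
=\frac1{\mu(L)}\sum_\rho\dim\rho\cdot\chi_{u\rho}(g^{-1}).
\]
The formula follows from the orthogonality relations for the characters of $K_0$.
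\end{proof}

\subsection{Filtration by the distance} \label{ssec:fil}

Let $(Z,d)$ be a proper CAT(0) space on which $G$ acts by isometries.
We assume that the stabilisers $G_x$ are compact and open, and that
\[
c=\sup_{x\in Z}\mu(G_x)<\infty .
\]

\begin{defi} \label{defi:geod}
A \emph{geodesic system of projectors} is a family $\ee=(e_x)_{x\in Z}$ of projectors with the following properties.
\begin{itemize}
\item[(S1)] $e_{gx}={}^ge_x$ for all $g\in G$ and $x\in Z$.
\item[(S2)] Every $x\in Z$ has a neighbourhood $U$ such that $\{e_y\mid y\in U\}$ is a finite subset of $\HH(G_x)$, all of whose elements are $\leq e_x$.
\item[(S3)] If $x\neq z$, then $e_xe_z=e_ye_z$ for every point $y$ of the geodesic $[x,z]$ that is close enough to $x$.
\end{itemize}
\end{defi}

We fix such a system and a point $o\in Z$, and we put $h(x)=d(o,x)$.

For $x\in Z$, let $\E_x$ be the set of projectors $e$ such that every neighbourhood of $x$ contains a point $y$ with $h(y)<h(x)$ and $e_y=e$.
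By (S2), this is a finite set of projectors of $\HH(G_x)$, all $\leq e_x$.
Let $e_x^-$ be its least upper bound, with $e_o^-=0$, and put
\[
u_x=e_x-e_x^- .
\]
This is a projector of $\HH(G_x)$.
It satisfies $u_x\leq e_x$, and $u_xe=0$ for all $e\in\E_x$.
By (S1),
\begin{equation} \label{equiv}
u_{gx}={}^gu_x\qquad\text{for all }g\in G_o .
\end{equation}
We write $\Sigma=\{x\in Z\mid u_x\neq0\}$.

\begin{lemm} \label{lemm:orth}
\begin{enumerate}
\item If $z\neq x$ and $h(z)\leq h(x)$, then $u_xe_z=0$.
\item The projectors $u_x$ are pairwise orthogonal.
\item Every ball of $Z$ contains only finitely many points of $\Sigma$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $0<t<1$, let $y_t$ be the point of $[x,z]$ at distance $t\,d(x,z)$ from $x$.
The CAT(0) inequality gives
\[
h(y_t)^2\leq(1-t)h(x)^2+t\,h(z)^2-t(1-t)\,d(x,z)^2<h(x)^2 .
\]
By (S2), some projector $e$ equals $e_{y_t}$ for arbitrarily small values of $t$.
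Then $e\in\E_x$, and $e_xe_z=ee_z$ by (S3).
Hence $u_xe_z=u_xe_xe_z=u_xee_z=0$, which is (i).

Under the same hypotheses $u_xu_z=u_xe_zu_z=0$, and $u_zu_x=0$ by taking adjoints.
This proves (ii).

If in addition $e_z=e_x$, then $u_x=u_xe_z=0$.
So the map $x\mapsto e_x$ is injective on $\Sigma$.
Closed balls are compact, so by (S2) this map takes finitely many values on each of them.
This proves (iii).
\end{proof}

For $r\geq0$, the finite sum $u_{\leq r}=\sum_{h(x)\leq r}u_x$ is therefore a projector.

\begin{lemm} \label{lemm:exhaust}
If $h(z)\leq r$, then $e_z\leq u_{\leq r}$.
\end{lemm}

\begin{proof}
Let $Y$ be the set of points $z$ with $h(z)\leq r$ for which this fails.
If $e_z\leq u_{\leq r}$, then by (S2) the same holds at all points near $z$.
So $Y$ is closed, hence compact.

Suppose that $Y$ is not empty, and choose $x\in Y$ with $h(x)$ minimal.
Each element of $\E_x$ is of the form $e_y$ with $h(y)<h(x)$, so it is $\leq u_{\leq r}$.
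By \eqref{sup} we get $e_x^-\leq u_{\leq r}$.
Since also $u_x\leq u_{\leq r}$, we obtain $e_x\leq u_{\leq r}$, a contradiction.
\end{proof}

For a smooth representation $V$ of $G$, put $V_\ee=\sum_xe_xV$.
The last two lemmas give
\begin{equation} \label{graded}
V_\ee=\bigoplus_{x\in\Sigma}u_xV .
\end{equation}

\subsection{Traces of the graded pieces} \label{ssec:graded}

Let $K\subset G_o$ be an open subgroup.
By \eqref{equiv} it acts on $\Sigma$, and its orbits are finite because stabilisers are open.
Choose a set $\Sigma_K\subset\Sigma$ of representatives of the orbits.
For $x\in\Sigma_K$ put
\[
K_x=K\cap G_x,\qquad u_{Kx}=\sum_{y\in Kx}u_y .
\]
The $u_{Kx}$ are pairwise orthogonal projectors, and $u_x$ is invariant under conjugation by $K_x$.
For $\sigma\in\Irr(K)$ and $\rho\in\Irr(G_x)$ we set
\[
n_\sigma(x,\rho)=\dim\Hom_{K_x}(\sigma,u_x\rho).
\]

\begin{prop} \label{prop:key}
For every $\sigma\in\Irr(K)$,
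\[
\sum_{x\in\Sigma_K}\ \sum_{\rho\in\Irr(G_x)}n_\sigma(x,\rho)\,\frac{\dim\rho}{\mu(G_x)}\ \leq\ \frac{\dim\sigma}{\mu(K)} .
\]
In particular $\sum_{x,\rho}n_\sigma(x,\rho)\leq c\dim\sigma/\mu(K)$.
\end{prop}

\begin{proof}
Lemma~\ref{lemm:trace}, applied with $L=G_x$ and $u=u_x$, gives
\begin{equation} \label{orbit}
\tau(e_\sigma u_{Kx})=\dim\sigma\sum_{\rho\in\Irr(G_x)}n_\sigma(x,\rho)\,\frac{\dim\rho}{\mu(G_x)} .
\end{equation}
For a finite subset $F\subset\Sigma_K$, the sum $\sum_{x\in F}u_{Kx}$ is a projector.
By Lemma~\ref{lemm:bessel},
\[
\sum_{x\in F}\tau(e_\sigma u_{Kx})\leq\tau(e_\sigma)=\frac{(\dim\sigma)^2}{\mu(K)} .
\]
Dividing by $\dim\sigma$ and letting $F$ grow gives the first inequality.
The second follows from $\dim\rho/\mu(G_x)\geq1/c$.
\end{proof}

\begin{coro} \label{coro:finite}
We have $u_ye_K=0$ for all but finitely many $y\in Z$.
\end{coro}

\begin{proof}
Take for $\sigma$ the trivial representation.
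The $n_\sigma(x,\rho)$ are non-negative integers with a finite sum.
So for all but finitely many $x\in\Sigma_K$, they vanish for every $\rho$.
For such an $x$ we have $\tau(e_Ku_{Kx})=0$ by \eqref{orbit}, hence $u_{Kx}e_K=0$ by Lemma~\ref{lemm:bessel}.
Then $u_ye_K=u_yu_{Kx}e_K=0$ for all $y\in Kx$.
The remaining orbits are finite, and finite in number.
\end{proof}

\subsection{Decomposition of a smooth representation}

\begin{theo} \label{theo:proj}
Let $\ee$ be a geodesic system of projectors.
\begin{enumerate}
\item For every smooth representation $V$ of $G$, the subspaces $V_\ee=\sum_xe_xV$ and $V'_\ee=\bigcap_x\ker e_x$ are subrepresentations, and $V=V_\ee\oplus V'_\ee$.
The projection onto $V_\ee$ is given by $v\mapsto\sum_xu_xv$.
It defines an idempotent of the Bernstein centre of $G$.
\item Let $K\subset G_o$ be an open subgroup and $\sigma\in\Irr(K)$.
There are an integer $n\leq c\dim\sigma/\mu(K)$, points $x_1,\dots,x_n$ of $Z$, representations $\rho_j\in\Irr(G_{x_j})$ with $\rho_j(e_{x_j})\neq0$, and an isomorphism
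\[
\Hom_K(\sigma,V_\ee)\cong\bigoplus_{j=1}^n\Hom_{G_{x_j}}(\rho_j,V)
\]
that is functorial in $V$.
\end{enumerate}
\end{theo}

\begin{proof}
Both subspaces in (i) are stable under $G$, by (S1).
Any $v\in V$ is fixed by an open subgroup $K\subset G_o$.
Thus $u_xv=u_xe_Kv$, which is zero for all but finitely many $x$ by Corollary~\ref{coro:finite}.
So the formula $pv=\sum_xu_xv$ defines a linear map $p\colon V\to V$.

By Lemma~\ref{lemm:orth}(ii), $p$ is idempotent and $u_xp=u_x$.
Its image is $V_\ee$, by \eqref{graded}.
Its kernel is $\bigcap_x\ker u_x$.
This equals $V'_\ee$, because $u_x=u_xe_x$, and $e_z=e_zu_{\leq r}$ for $r\geq h(z)$ by Lemma~\ref{lemm:exhaust}.
Hence $V=V_\ee\oplus V'_\ee$, and $p$ commutes with $G$.
Finally, $p$ commutes with all morphisms of representations, since each $u_x$ does.
This proves (i).

We turn to (ii).
By \eqref{equiv}, the group $K$ permutes the summands of \eqref{graded} as it permutes $\Sigma$.
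So $V_\ee$ is the direct sum, over $x\in\Sigma_K$, of the representations of $K$ induced from the representations $u_xV$ of $K_x$.
As a representation of the compact group $G_x$,
\[
V=\bigoplus_{\rho\in\Irr(G_x)}\rho\otimes\Hom_{G_x}(\rho,V).
\]
Applying $u_x\in\HH(G_x)$ and Frobenius reciprocity, we obtain a functorial isomorphism
\[
\Hom_K(\sigma,V_\ee)\cong\bigoplus_{x\in\Sigma_K}\ \bigoplus_{\rho\in\Irr(G_x)}\Hom_{K_x}(\sigma,u_x\rho)\otimes\Hom_{G_x}(\rho,V).
\]
We list each pair $(x,\rho)$ exactly $n_\sigma(x,\rho)$ times.
Proposition~\ref{prop:key} bounds the length of the list.
If $n_\sigma(x,\rho)\neq0$, then $\rho(u_x)\neq0$, and so $\rho(e_x)\neq0$.
\end{proof}

\begin{rema}
Let $G$ be a semisimple group over a non-archimedean local field and $Z$ its Bruhat--Tits building.
The averaging projectors of the Moy--Prasad subgroups $G_{x,r+}$ form a geodesic system: (S3) comes from the inclusion $G_{y,r+}\subset G_{x,r+}G_{z,r+}$ for $y\in[x,z]$.
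The idempotent of Theorem~\ref{theo:proj} is then the depth $r$ projector studied in \cite{BKV}.
We do not use this case below.
\end{rema}

\section{Application to Weyl-transitive groups} \label{sec:build}

We return to the setting of the introduction.
Let $\delta$ be the Weyl distance of $\Delta$, and let $a_0$ be the chamber with stabiliser $B$.
The group $G$ is generated by the stabilisers of the panels of $a_0$.
These are compact, so $G$ is unimodular.
We normalise $\mu(B)=1$, so that $H=e_B\HH e_B$ and $C_c(G/B)=\HH e_B$.

A spherical residue $R$ is a finite set of chambers.
Its stabiliser $G_R$ contains the stabiliser $G_a$ of each $a\in R$ and is transitive on $R$.
Hence $\mu(G_R)=\lvert R\rvert\leq C$.
If $R$ is the residue of type $J$ containing $a_0$, we write $P_J=G_R$ and $H_J=e_B\HH(P_J)e_B$.

\subsection{Projections and geodesics}

For a residue $R$ and a chamber $b$, the \emph{projection} $\proj_Rb$ is the chamber of $R$ nearest to $b$.
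It lies on a minimal gallery from any chamber of $R$ to $b$, and in every apartment that contains $b$ and meets $R$ \cite[Chapter~5]{AB}.

Let $Z$ be the Davis realisation of $\Delta$.
We use the following standard facts (\cite[Chapter~18]{Dav}, \cite[Chapter~12]{AB}).
\begin{itemize}
\item The space $Z$ is CAT(0), and it is proper because $\Delta$ is locally finite.
It is covered by a locally finite family of compact subsets $\lvert a\rvert$, indexed by the chambers.
\item For $x\in Z$, the set $R(x)=\{a\mid x\in\lvert a\rvert\}$ is a spherical residue, and $G_x=G_{R(x)}$.
We have $R(y)\subset R(x)$ for all $y$ near $x$.
There is a point $o$ with $R(o)=\{a_0\}$.
\item The realisation $\lvert A\rvert$ of an apartment $A$ is convex.
The fixed set of a reflection of $A$ is a wall.
It divides $\lvert A\rvert$ into two closed convex half-spaces, whose intersection is the wall.
\end{itemize}

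\begin{lemm} \label{lemm:geod}
Let $x,z\in Z$, and let $y\in[x,z]$ be such that $R(y)\subset R(x)$.
Then $\proj_{R(x)}b\in R(y)$ for every $b\in R(z)$.
\end{lemm}

\begin{proof}
Put $b'=\proj_{R(x)}b$, and choose an apartment $A$ containing $b$ and $b'$.
The convex set $\lvert A\rvert$ contains $x$ and $z$, hence $y$.
So $A$ meets $R(y)$.
Let $a$ be a chamber of $A\cap R(y)$ at minimal gallery distance from $b$.
We show that $a=b'$.

Suppose not.
Since $a\in R(x)$, there is a minimal gallery from $a$ to $b$ through $b'$.
It lies in $A$, and its second chamber $a'$ belongs to $R(x)$, because apartments and residues are convex.
Let $r$ be the reflection of $A$ that exchanges $a$ and $a'$.
A minimal gallery crosses each wall at most once, so $a'$ and $b$ are on the same side of the wall of $r$.

The corresponding closed half-space contains $x\in\lvert a'\rvert$ and $z\in\lvert b\rvert$, hence $y$.
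The opposite half-space contains $y\in\lvert a\rvert$.
So $y$ is on the wall, and $y=ry\in\lvert a'\rvert$.
Thus $a'\in A\cap R(y)$ is nearer to $b$ than $a$, a contradiction.
\end{proof}

For a chamber $a$ we put $e_a=e_{G_a}$.
For a spherical residue $R$, let $e_R\in\HH(G_R)$ be the least upper bound of the $e_a$ with $a\in R$.
The next lemma is where Weyl-transitivity enters.

\begin{lemm} \label{lemm:gate}
Let $R$ be a spherical residue, $b$ a chamber and $b'=\proj_Rb$.
Then $e_Re_b=e_{b'}e_b$.
\end{lemm}

\begin{proof}
Let $a\in R$.
We have $\delta(a,b)=\delta(a,b')\delta(b',b)$, and the lengths add.
If $g\in G_{b'}$, then $\delta(b',gb)=\delta(b',b)$, so
\[
\delta(a,gb)=\delta(a,b')\,\delta(b',gb)=\delta(a,b).
\]
By Weyl-transitivity there is $k\in G_a$ with $kb=gb$.
Therefore $G_{b'}\subset G_aG_b$.
Averaging over $G_{b'}$ gives $e_ae_{b'}e_b=e_ae_b$.

So $e_b-e_{b'}e_b$ is killed on the left by every $e_a$ with $a\in R$, and hence by $e_R$ in view of \eqref{sup}.
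We conclude that $e_Re_b=e_Re_{b'}e_b=e_{b'}e_b$.
\end{proof}

\begin{prop} \label{prop:system}
The projectors $e_x=e_{R(x)}$ form a geodesic system on $Z$.
\end{prop}

\begin{proof}
Property (S1) is clear.
Property (S2) holds because $R(y)$ is a subset of the finite set $R(x)$ when $y$ is near $x$.

Let $y\in[x,z]$ be such that $R(y)\subset R(x)$, and let $b\in R(z)$.
By Lemma~\ref{lemm:geod}, the chamber $b'=\proj_{R(x)}b$ belongs to $R(y)$, so $e_{b'}\leq e_y\leq e_x$.
Lemma~\ref{lemm:gate} gives
\[
e_ye_b=e_ye_xe_b=e_ye_{b'}e_b=e_{b'}e_b=e_xe_b .
\]
By \eqref{sup}, $e_z$ lies in the right ideal generated by these $e_b$.
Hence $e_ye_z=e_xe_z$, which is (S3).
\end{proof}

\subsection{The Iwahori block}

We apply Section~\ref{sec:proj} to this system, with a base point $o$ such that $R(o)=\{a_0\}$.
Then $G_o=B$ and $c=C$.
For a smooth representation $V$, the space $V_\ee=\sum_aV^{G_a}$ is the subrepresentation generated by $V^B$.
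The space $V'_\ee=\bigcap_a\ker e_a$ is the largest subrepresentation without non-zero $B$-fixed vectors.

\begin{theo} \label{theo:block}
\begin{enumerate}
\item Every smooth representation $V$ is the direct sum of $V_\ee\in\Rep_B(G)$ and of a subrepresentation $V'_\ee$ with $(V'_\ee)^B=0$.
The category $\Rep_B(G)$ is a direct factor of the category of smooth representations.
In particular it is stable under subquotients and extensions.
\item The functors $V\mapsto V^B$ and $M\mapsto\HH e_B\otimes_HM$ are quasi-inverse equivalences between $\Rep_B(G)$ and the category of $H$-modules.
\end{enumerate}
\end{theo}

\begin{proof}
Part (i) is Theorem~\ref{theo:proj}(i), which applies by Proposition~\ref{prop:system}.

Let $M$ be an $H$-module.
The representation $\HH e_B\otimes_HM$ is generated by its $B$-fixed vectors, and these form the module $e_B\HH e_B\otimes_HM=M$.

Conversely, let $V\in\Rep_B(G)$.
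The natural map $\HH e_B\otimes_HV^B\to V$ is surjective, and it is bijective on $B$-fixed vectors.
So its kernel has no non-zero $B$-fixed vector.
By (i) the kernel belongs to $\Rep_B(G)$, hence it is zero.
\end{proof}

\begin{theo} \label{theo:mult}
Let $K\subset B$ be an open subgroup and $\sigma\in\Irr(K)$.
There are an integer $n\leq C\,[B:K]\dim\sigma$, spherical subsets $J_1,\dots,J_n$ of $S$, projectors $\varepsilon_j\in H_{J_j}$ and an isomorphism
\[
\Hom_K(\sigma,V)\cong\bigoplus_{j=1}^n\varepsilon_jV^B
\]
that is functorial in $V\in\Rep_B(G)$.
\end{theo}

\begin{proof}
We use Theorem~\ref{theo:proj}(ii), with $c=C$ and $\mu(K)^{-1}=[B:K]$.
Consider one of its terms $\Hom_{G_x}(\rho,V)$.
Since $\rho(e_{R(x)})\neq0$, the representation $\rho$ has a non-zero $G_a$-fixed vector for some $a\in R(x)$.
After translating by an element of $G$ that sends $a$ to $a_0$, we may assume that $G_x=P_J$ with $J$ spherical, and that $\rho^B\neq0$.

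The algebra $\HH(P_J)$ is the direct sum of the endomorphism algebras of the irreducible representations of $P_J$.
Let $\varepsilon\in\HH(P_J)$ act on $\rho$ as the orthogonal projection onto a line $\C v\subset\rho^B$, and by zero on the other irreducible representations.
Then $\varepsilon\leq e_B$, so $\varepsilon\in H_J$.
Evaluation at $v$ is a functorial isomorphism from $\Hom_{P_J}(\rho,V)$ onto $\varepsilon V=\varepsilon V^B$.
\end{proof}

Taking $\sigma$ trivial gives the bound on $\dim V^K$ in Theorem~\ref{theo:2}.
The open subgroups of $B$ form a basis of neighbourhoods of the identity, so the criterion for admissibility follows.

\begin{coro} \label{coro:irr}
\begin{enumerate}
\item For every simple $H$-module $M$, the representation $\HH e_B\otimes_HM$ is irreducible.
It is admissible if and only if $M$ is finite-dimensional.
Every irreducible smooth representation with a non-zero $B$-fixed vector is of this form, for a unique $M$ up to isomorphism.
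\item For every open subgroup $K\subset B$, the right $H$-module $C_c(G/B)^K$ is projective and generated by at most $C\,[B:K]$ elements.
\item The restriction to $B$ of $V\in\Rep_B(G)$ depends only on the restrictions of $V^B$ to the subalgebras $H_J$ with $J$ spherical.
\item If $V\in\Rep_B(G)$ and $V_1$ is smooth, then $\Ext^i_G(V,V_1)\cong\Ext^i_H(V^B,V_1^B)$ for all $i\geq0$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (i) follows from the two theorems, and (iv) from Theorem~\ref{theo:block}.
For (ii), apply Theorem~\ref{theo:mult} to $V=\HH e_B$ with $\sigma$ trivial.
The algebra $H$ acts on the right by endomorphisms of $V$, so functoriality gives an isomorphism of right $H$-modules $V^K\cong\bigoplus_j\varepsilon_jH$.
For (iii), apply Theorem~\ref{theo:mult} with $K=B$ to each $\sigma\in\Irr(B)$.
\end{proof}

\subsection{Unitary representations}

Let $(\pi,\mathfrak h)$ be a unitary representation of $G$.
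We write $\mathfrak h^\infty$ for the space of vectors with open stabiliser, and we call $\pi$ admissible if $\mathfrak h^\infty$ is admissible.

\begin{coro} \label{coro:unit}
\begin{enumerate}
\item The closed ideal of $C^*(G)$ generated by $e_B$ is a direct summand of $C^*(G)$.
The irreducible unitary representations with a non-zero $B$-fixed vector form an open and closed subset of the unitary dual.
\item Let $\pi$ be irreducible with $\mathfrak h^B\neq0$.
Then $\mathfrak h^\infty\cong\HH e_B\otimes_H\mathfrak h^B$.
Moreover, the following are equivalent: $\mathfrak h^B$ is finite-dimensional; $\pi$ is admissible; $\pi(C^*(G))$ consists of compact operators.
\end{enumerate}
\end{coro}

\begin{proof}
Apply Theorem~\ref{theo:block}(i) to the left regular representation on $\HH$.
We get $\HH=\HH e_B\HH\oplus\HH'$, where $\HH'$ is a left ideal with $e_B\HH'=0$.
Let $I$ be the closure of $\HH e_B\HH$ in $C^*(G)$.
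Its annihilator $I^\perp$ contains $\HH'$.
So the closed ideal $I\oplus I^\perp$ is dense, and therefore equals $C^*(G)$.
An irreducible representation is non-zero on $I$ exactly when it has a non-zero $B$-fixed vector.
This proves (i).

For (ii), put $V=\mathfrak h^\infty$.
The $e_a$ act as orthogonal projections, so $V'_\ee$ is orthogonal to $V_\ee$.
The latter is dense in $\mathfrak h$ by irreducibility.
Hence $V'_\ee=0$ and $V\in\Rep_B(G)$, and Theorem~\ref{theo:block}(ii) gives the isomorphism.

If $\mathfrak h^B$ is finite-dimensional, then $\pi$ is admissible by Theorem~\ref{theo:mult}.
If $\pi$ is admissible, the dense subalgebra $\HH$ of $C^*(G)$ acts by operators of finite rank.
If $\pi(e_B)$ is compact, its range $\mathfrak h^B$ is finite-dimensional.
\end{proof}

Let $T_w\in H$ be the characteristic function of $BwB=\{g\mid\delta(a_0,ga_0)=w\}$, and put $q_w=\mu(BwB)$.
The map $T_w\mapsto(-1)^{\ell(w)}$ is a unitary character of $H$.
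We write $\St$ for the corresponding object of $\Rep_B(G)$.

We now use the first theorem of \cite{CLT}: if $\Delta$ is thick and $M$ is a unitary $H$-module, then $\HH e_B\otimes_HM$ carries a positive semi-definite $G$-invariant Hermitian form that extends the form of $M$.
The \emph{special representation} is the Hilbert completion of $\St$ for this form.

\begin{coro} \label{coro:St}
\begin{enumerate}
\item Let $V\in\Rep_B(G)$.
A $G$-invariant Hermitian form on $V$ that is non-degenerate on $V^B$ is non-degenerate on $V$.
In particular, the forms of \cite{CLT} on the representations induced from unitary modules are positive definite.
\item Assume that $\Delta$ is thick.
The special representation is irreducible and admissible, and its space of smooth vectors is $\St$.
We have $\dim\St^K\leq C\,[B:K]$ for every open subgroup $K\subset B$.
If $W$ is infinite, then $\St$ is infinite-dimensional.
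\end{enumerate}
\end{coro}

\begin{proof}
The radical of the form in (i) is a subrepresentation without non-zero $B$-fixed vectors.
It is zero by Theorem~\ref{theo:block}(i).

By Corollary~\ref{coro:irr} and Theorem~\ref{theo:mult}, $\St$ is irreducible and admissible, and it satisfies the stated bound.
By (i) it embeds in its completion.
For each $K$, the finite-dimensional space $\St^K$ is dense in the $K$-fixed vectors of the completion, hence equal to them.
So the completion has smooth part $\St$, and it is irreducible.

The matrix coefficient of a unit vector of $\St^B$ takes the value $(-1)^{\ell(w)}q_w^{-1}$ on $BwB$.
By thickness $q_w\geq2^{\ell(w)}$, so this coefficient tends to zero at infinity.
If $W$ is infinite, then $G$ is not compact.
A finite-dimensional unitary representation of a non-compact group comes arbitrarily close to the identity outside every compact set, so it has no such coefficient.
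\end{proof}

\subsection{A question on deeper levels}

Weyl-transitivity cannot be replaced by chamber-transitivity in Theorem~\ref{theo:block}.

\begin{exem}
Let $G$ be the amalgam of two copies of the symmetric group $\mathfrak S_3$ along a subgroup $B$ of order $2$.
It acts properly and edge-transitively on the $3$-regular tree, with edge stabiliser $B$.
Let $V$ have basis $v,v_1,l$, and put $v_2=v_1+l$.
Let the generator of $B$ fix $v$ and act by $-1$ on $v_1$ and $l$.
Extend this action to the $i$-th copy of $\mathfrak S_3$, which acts by the sign on $\C l$ and irreducibly on $\C v\oplus\C v_i$.
Then $V$ is generated by $V^B=\C v$, but its subrepresentation $\C l$ has no non-zero $B$-fixed vector.
\end{exem}

Our results for Weyl-transitive groups concern only the representations generated by their $B$-fixed vectors.
For a $p$-adic group, the Moy--Prasad filtration provides geodesic systems at every level.
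We do not know whether this persists in general.

\begin{ques}
Let $G$ be as in this section, and let $K\subset B$ be an open subgroup.
Is there a geodesic system of projectors on $Z$ with $e_K\leq e_o$?
\end{ques}

By Theorem~\ref{theo:proj}, a positive answer would place the representations generated by their $K$-fixed vectors in a direct factor whose admissible objects $V$ are those for which every $e_xV$ is finite-dimensional.
Proposition~\ref{prop:system} is the case $K=B$.

\end{document}
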